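\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Zg}{\mathcal{Z}_{\mathfrak{g}}}
\newcommand{\OKT}{\mathcal{O}_{\mathrm{KT}}}
\newcommand{\wKT}{\omega_{\mathrm{KT}}}

\title[Embedding the Kostant--Toda lattice]{A short proof that the Kostant--Toda lattice embeds into the universal centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

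\begin{document}

\begin{abstract}
A theorem of Crooks embeds an open dense part of the Kostant--Toda lattice of a complex semisimple Lie algebra into the universal centralizer, compatibly with the integrable systems on the two spaces. We give a short, direct proof. Each point of the lattice is reached from the Kostant section in two preferred ways, and the embedding is the ratio of the two group elements involved. One identity between $1$-forms then shows this map to be symplectic. The argument applies to the entire lattice, and it needs neither Kostant's solution of the Toda lattice nor Hamiltonian reduction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and context}\label{Subsection: Motivation}
The invariant polynomials on a rank-$r$ complex semisimple Lie algebra $\fg$ give rise to two completely integrable systems: the \textit{Kostant--Toda lattice} $\overline{F}:\OKT\to\mathbb{C}^r$, and a system $\widetilde{F}:\Zg\to\mathbb{C}^r$ on the \textit{universal centralizer}. Crooks \cite[Theorem 1]{Crooks} embeds an open dense part of the first into the second. His proof starts from Kostant's theorems on the level sets and flows of $\overline{F}$ \cite[Theorems 2.6 and 4.3]{KostantSolution}, and it uses five auxiliary holomorphic maps to assemble the level sets over a chamber in a Cartan subalgebra. Beem and Nair \cite[Section 3]{BeemNair} extend the embedding to an algebraic, symplectic one on the whole lattice, again by way of a version of Kostant's theorem on level sets.

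A second route, the shortest we know of in the literature, is through Hamiltonian reduction. The idea is due to Reyman and Semenov-Tian-Shansky \cite{RSTS}, and Feh\'er and Tsutsui \cite[Section 3 and Appendix B]{FeherTsutsui} develop it for split real groups. For the complex case, see Teleman \cite{Teleman} and Jin \cite[Section 2]{Jin}. One reduces the cotangent bundle of the group by two maximal unipotent subgroups, and identifies the reduced space symplectically with $\Zg$. One then solves the moment map equations over the big Bruhat cell, obtaining a cross-section symplectomorphic to the cotangent bundle of a maximal torus. Finally, one matches that cotangent bundle with $\OKT$.

The purpose of this paper is to pass between $\OKT$ and $\Zg$ without any of these constructions.

\subsection{Outline of results}\label{Subsection: Outline}
We adopt the setting of \cite{Crooks}. Let $G$ be the adjoint group of $\fg$, and fix
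\begin{itemize}
\item homogeneous, algebraically independent generators $f_1,\ldots,f_r$ of $\mathbb{C}[\fg]^G$;
\item a Cartan subalgebra $\ft$ and simple roots $\Delta\subseteq\ft^*$;
\item an $\mathfrak{sl}_2$-triple $(\xi,h,\eta)$ with $\xi\in\sum_{\alpha\in\Delta}\fg_{-\alpha}^{\times}$, $\eta\in\sum_{\alpha\in\Delta}\fg_{\alpha}^{\times}$, $h\in\ft$, and $\alpha(h)=-2$ for all $\alpha\in\Delta$.
\end{itemize}
Here $\fg_{\alpha}^{\times}$ is the set of non-zero vectors in the root space $\fg_\alpha$. Write $G_x$ and $\fg_x$ for the centralizers of $x\in\fg$, and let $\cS:=\xi+\fg_\eta$ be the \textit{Kostant section}. The two phase spaces are
$$\OKT:=\xi+\ft+\sum_{\alpha\in\Delta}\fg_\alpha^{\times}\qquad\text{and}\qquad\Zg:=\{(g,s)\in G\times\cS: g\in G_s\}.$$
Their symplectic forms are recalled in Sections \ref{Section: Centralizer} and \ref{Section: Toda}. With $F:=(f_1,\ldots,f_r)$, the two systems $\overline{F}=(\overline{f}_1,\ldots,\overline{f}_r)$ and $\widetilde{F}=(\widetilde{f}_1,\ldots,\widetilde{f}_r)$ are given by $\overline{F}(x)=F(x)$ and $\widetilde{F}(g,s)=F(s)$.

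\begin{theorem}\label{Theorem: Main}
There is a canonical open embedding of complex manifolds $\varphi:\cV\to\Zg$, defined on a canonical open dense subset $\cV\subseteq\OKT$, such that
\begin{itemize}
\item[(i)] $\cV$ is a union of level sets of $\overline{F}$;
\item[(ii)] $\widetilde{F}\circ\varphi=\overline{F}\big\vert_{\cV}$;
\item[(iii)] $\varphi$ carries the Hamiltonian vector field of $\overline{f}_i$ to that of $\widetilde{f}_i$, for each $i\in\{1,\ldots,r\}$.
\end{itemize}
In fact, one may take $\cV=\OKT$, with $\varphi$ an algebraic symplectomorphism onto a Zariski-open subset of $\Zg$.
\end{theorem}

The map is easy to describe. Let $B\subseteq G$ be the positive Borel subgroup, $U$ its unipotent radical, and $w_0$ the longest element of the Weyl group. Each $x\in\OKT$ determines a unique triple $(c,u,s)\in w_0B\times U\times\cS$ with $x=\Ad_c(s)=\Ad_u(s)$, and we set
$$\varphi(x):=(c^{-1}u,s).$$
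Proposition \ref{Proposition: Embedding} shows that $\varphi$ is an open embedding, and Proposition \ref{Proposition: Symplectic} shows that it is symplectic. It restricts to the map of \cite{Crooks} on the latter's domain (Remark \ref{Remark: Comparison}).

Theorem \ref{Theorem: Main}, including its last sentence, is known from the works cited in \ref{Subsection: Motivation}; our contribution is the shorter proof. We rely on three classical facts, listed in Section \ref{Section: Notation}. None of them concerns the Toda lattice, and all three also underlie both of the earlier routes. Two further ideas are borrowed. Conjugating by either factor of a centralizing element is the mechanism of the Adler--Kostant--Symes factorization method (see \cite[Section 2]{FeherTsutsui}), and $\varphi^{-1}$ is given on each level set by Kostant's formula \cite[Theorem 2.6]{KostantSolution}. Moving points of the lattice into $\cS$ by means of a Borel subgroup is an idea used by Abe and Crooks \cite[Theorems 1 and 3]{AbeCrooks}, who embed the lattice symplectically into $G\times\cS$. Lemma \ref{Lemma: Second slice} and our treatment of $c$ in Proposition \ref{Proposition: Symplectic} have close counterparts in their work.

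\subsection{Organization}
Section \ref{Section: Notation} sets notation and states the classical facts. Sections \ref{Section: Centralizer} and \ref{Section: Toda} recall the two symplectic forms and describe the two spaces in the way that we need. Section \ref{Section: Relationship} proves Theorem \ref{Theorem: Main}.

\section{Notation and conventions}\label{Section: Notation}
All varieties are complex and reduced. Let $\fb=\ft\oplus\fu$ and $\fb_-=\ft\oplus\fu_-$ be the positive and negative Borel subalgebras, and let $T,U,B,B_-\subseteq G$ be the connected subgroups with Lie algebras $\ft,\fu,\fb,\fb_-$. The coset
$$C:=w_0B=B_-w_0\subseteq G$$
does not depend on a lift of $w_0$ to $N_G(T)$. Every $c\in C$ satisfies $\Ad_c(\fb)=\fb_-$ and $\Ad_c(\fu)=\fu_-$.

The Killing form is denoted by $\langle\cdot,\cdot\rangle$. We have
\begin{equation}\label{Equation: Orthogonality}
\langle\fu,\fb\rangle=0,\qquad\langle\xi,[\fu,\fu]\rangle=0,\qquad\text{and}\qquad\cS\subseteq\xi+\fu.
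\end{equation}
The second relation holds because $[\fu,\fu]$ involves only non-simple positive roots. For the third, note that $\fg_\eta$ is spanned by lowest weight vectors for our $\mathfrak{sl}_2$-triple. Each of these lies in $\fu$ or in $\ft$, and no non-zero element of $\ft$ commutes with $\eta$.

Given a holomorphic map $a$ from a manifold to $G$, we write $a^{-1}da$ for the pullback of the left-invariant Maurer--Cartan form. This $\fg$-valued $1$-form satisfies
\begin{equation}\label{Equation: Maurer--Cartan}
d(a^{-1}da)(v_1,v_2)=-[a^{-1}da(v_1),a^{-1}da(v_2)].
\end{equation}

The three classical facts are as follows.
\begin{itemize}
\item[(A)] The map $U\times\cS\to\xi+\fb$, $(u,s)\mapsto\Ad_u(s)$, is a variety isomorphism \cite[Theorem 1.2]{KostantWhittaker}.
\item[(B)] The restriction $F\big\vert_{\cS}$ is injective \cite[Theorem 7]{KostantLie}. In particular, $G$-conjugate elements of $\cS$ are equal.
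\item[(C)] Multiplication $B_-\times U\to G$ is an open embedding of varieties \cite[Section 28.5]{Humphreys}.
\end{itemize}

\begin{remark}
Fact (A) is elementary, and we recall the standard argument. Let $\fg^k$ be the $(-2k)$-eigenspace of $\ad_h$, and use a subscript $k$ for components in $\fg^k$. If $y\in\fu$, $z\in\fg_\eta$, and $k\geq0$, then
$$\big(\Ad_{\exp(y)}(\xi+z)\big)_k=[y_{k+1},\xi]+z_k+\big(\text{a polynomial in the }y_{j+1},z_j\text{ with }j<k\big).$$
By $\mathfrak{sl}_2$-theory, $(y_{k+1},z_k)\mapsto[y_{k+1},\xi]+z_k$ is a linear isomorphism $\fg^{k+1}\oplus(\fg_\eta\cap\fg^k)\to\fg^k$. Solving successively for $k=0,1,2,\ldots$ gives a polynomial inverse to the map in (A).
\end{remark}

\section{The universal centralizer}\label{Section: Centralizer}
Identify $T^*G$ with $G\times\fg$ by left translation and the Killing form. The tautological $1$-form is then $\Theta_{(g,x)}=\langle x,g^{-1}dg\rangle$, and the symplectic form on $\Zg$ is by definition
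$$\omega:=-d\Theta\big\vert_{\Zg}.$$
This is the form used in \cite[Section 3.1]{Crooks}: by \eqref{Equation: Maurer--Cartan}, the value of $-d\Theta$ on left-trivialized tangent vectors $(y_1,z_1),(y_2,z_2)$ at $(g,x)$ is $\langle y_1,z_2\rangle-\langle y_2,z_1\rangle+\langle x,[y_1,y_2]\rangle$.

Since $C^{-1}=w_0B_-$, fact (C) implies that $G^*:=w_0B_-U=Bw_0B$ is Zariski-open in $G$ and that
\begin{equation}\label{Equation: Big cell}
C\times U\to G^*,\qquad(c,u)\mapsto c^{-1}u
\end{equation}
is an isomorphism. The image of our embedding will be the Zariski-open subset
$$\Zg^*:=\Zg\cap(G^*\times\cS).$$

\section{The Kostant--Toda lattice}\label{Section: Toda}
\subsection{Symplectic structure}
The projection $\fg\to\fg/\fu_-\cong\fb_-^*$ identifies $\OKT$ with a coadjoint orbit of $B_-$, and the symplectic form $\wKT$ on $\OKT$ is by definition the Kirillov--Kostant--Souriau form of this orbit (see \cite{KostantSolution,KostantFlag}). Explicitly, if $v_1,v_2\in T_x\OKT\subseteq\fg$, then
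\begin{equation}\label{Equation: Toda form}
\wKT(v_1,v_2)=-\langle x,[y_1,y_2]\rangle\quad\text{for any }y_1,y_2\in\fb_-\text{ with }v_j\in[y_j,x]+\fu_-.
\end{equation}
The overall sign is a convention, and Remark \ref{Remark: Sign} covers the opposite one.

\subsection{The lattice as an intersection}
Set $\cH:=\fb_-+\sum_{\alpha\in\Delta}\fg_\alpha^{\times}$. Comparing components in $\fg=\fu_-\oplus\ft\oplus\fu$, we see that
\begin{equation}\label{Equation: Intersection}
\OKT=(\xi+\fb)\cap\cH.
\end{equation}
Fact (A) parametrizes the first set on the right. It also parametrizes the second.

\begin{lemma}\label{Lemma: Second slice}
The map $C\times\cS\to\cH$, $(c,s)\mapsto\Ad_c(s)$, is a variety isomorphism.
\end{lemma}

\begin{proof}
As $G$ is adjoint, the simple roots identify $T$ with $(\mathbb{C}^{\times})^r$. Hence $(t,y)\mapsto\Ad_t(y)$ is an isomorphism from $T\times(\xi+\fb)$ to $\fb+\sum_{\alpha\in\Delta}\fg_{-\alpha}^{\times}$. By (A) and $B=TU$, the adjoint action therefore identifies $B\times\cS$ with $\fb+\sum_{\alpha\in\Delta}\fg_{-\alpha}^{\times}$. Now apply a lift of $w_0$, which takes this last set to $\cH$ because $w_0(-\Delta)=\Delta$.
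\end{proof}

\section{The relationship between \texorpdfstring{$\OKT$ and $\Zg$}{the two systems}}\label{Section: Relationship}
\subsection{The embedding}
Let $x\in\OKT$. By \eqref{Equation: Intersection}, (A), and Lemma \ref{Lemma: Second slice}, we have $x=\Ad_u(s)=\Ad_c(s')$ for unique $(u,s)\in U\times\cS$ and $(c,s')\in C\times\cS$, all depending algebraically on $x$. Fact (B) gives $s=s'$. So there is exactly one solution of
\begin{equation}\label{Equation: Triple}
x=\Ad_c(s)=\Ad_u(s),\qquad(c,u,s)\in C\times U\times\cS,
\end{equation}
and we define $\varphi(x):=(c^{-1}u,s)$.

\begin{proposition}\label{Proposition: Embedding}
The map $\varphi$ is a variety isomorphism from $\OKT$ to $\Zg^*$.
\end{proposition}

\begin{proof}
The morphism $x\mapsto(c,u,s)$ identifies $\OKT$ with
$$Y:=\{(c,u,s)\in C\times U\times\cS:\Ad_c(s)=\Ad_u(s)\}.$$
Indeed, its inverse is $(c,u,s)\mapsto\Ad_u(s)=\Ad_c(s)$, which takes values in $(\xi+\fb)\cap\cH=\OKT$. The equation defining $Y$ says exactly that $c^{-1}u\in G_s$, so \eqref{Equation: Big cell} identifies $Y$ with $\Zg^*$. The composite of these two isomorphisms is $\varphi$.
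\end{proof}

\begin{proposition}\label{Proposition: Symplectic}
We have $\varphi^*\omega=\wKT$.
\end{proposition}

\begin{proof}
Regard $c$, $u$, $s$, and $g:=c^{-1}u$ as functions on $\OKT$. Differentiating $u=cg$ gives $g^{-1}dg=u^{-1}du-\Ad_{g^{-1}}(c^{-1}dc)$. We pair this with $s$, which is fixed by $g$, and obtain
\begin{equation}\label{Equation: Key}
\varphi^*\Theta=\langle s,u^{-1}du-c^{-1}dc\rangle=\langle\xi,u^{-1}du-c^{-1}dc\rangle.
\end{equation}
The second equality follows from \eqref{Equation: Orthogonality}, since $u^{-1}du$ is $\fu$-valued and $c^{-1}dc$ is $\fb$-valued.

Given $v_1,v_2\in T_x\OKT$, set $a_j:=u^{-1}du(v_j)\in\fu$, $b_j:=c^{-1}dc(v_j)\in\fb$, and $y_j:=\Ad_c(b_j)\in\fb_-$. Apply $-d$ to \eqref{Equation: Key}, noting that $\xi$ is constant. Using \eqref{Equation: Maurer--Cartan}, then \eqref{Equation: Orthogonality}, and then $x=\Ad_c(s)$, we find that
$$(\varphi^*\omega)(v_1,v_2)=\langle\xi,[a_1,a_2]\rangle-\langle\xi,[b_1,b_2]\rangle=-\langle s,[b_1,b_2]\rangle=-\langle x,[y_1,y_2]\rangle.$$
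On the other hand, $ds(v_j)\in\fu$, so that differentiating $x=\Ad_c(s)$ gives
$$v_j=[y_j,x]+\Ad_c(ds(v_j))\in[y_j,x]+\fu_-.$$
Hence $-\langle x,[y_1,y_2]\rangle=\wKT(v_1,v_2)$ by \eqref{Equation: Toda form}.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem: Main}}
Take $\cV=\OKT$, so that (i) is automatic. The map $\varphi$ is canonical, as \eqref{Equation: Triple} involves no choices beyond the data fixed in \ref{Subsection: Outline}. Propositions \ref{Proposition: Embedding} and \ref{Proposition: Symplectic} make it an algebraic symplectomorphism onto the Zariski-open set $\Zg^*$, and in particular an open embedding of complex manifolds. Since $s$ is conjugate to $x$, we have $\widetilde{F}(\varphi(x))=F(s)=F(x)$, which is (ii). Thus $\varphi$ is a symplectomorphism onto an open set with $\varphi^*\widetilde{f}_i=\overline{f}_i$. It therefore carries the Hamiltonian vector field of $\overline{f}_i$ to that of $\widetilde{f}_i$, which is (iii).\qed

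\medskip

The remarks below are not used in the proof.

\begin{remark}\label{Remark: Comparison}
Our map extends that of \cite[Section 5.2]{Crooks}. The latter sends a point $x$ of its domain to $(\delta\lambda\delta^{-1},\beta)$, where
\begin{itemize}
\item $\theta\in\xi+\ft$ is a certain conjugate of $x$;
\item $\delta\in U$ satisfies $\beta=\Ad_\delta(\theta)\in\cS$;
\item $\lambda\in G_\theta\cap G^*$ has a factorization $\lambda=c_0^{-1}u_0$ as in \eqref{Equation: Big cell}, with $\Ad_{u_0}(\theta)=x$.
\end{itemize}
As $\lambda$ fixes $\theta$, we also have $\Ad_{c_0}(\theta)=x$. The triple $(c_0\delta^{-1},u_0\delta^{-1},\beta)$ then solves \eqref{Equation: Triple}, whence $\varphi(x)=(\delta\lambda\delta^{-1},\beta)$.

Note also that Kostant's description of level sets is now a consequence rather than an input. For each $s\in\cS$, Proposition \ref{Proposition: Embedding} and (B) show that $c^{-1}u\mapsto\Ad_u(s)$ is an isomorphism $G_s\cap G^*\to\overline{F}^{-1}(F(s))$.
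\end{remark}

\begin{remark}\label{Remark: Sign}
If $\wKT$ is defined with the opposite sign, then Theorem \ref{Theorem: Main} holds for the map $x\mapsto(u^{-1}c,s)$. Indeed, inversion preserves $G^*=Bw_0B$ and each $G_s$, while exchanging $u$ and $c$ changes the sign of \eqref{Equation: Key}.
\end{remark}

\begin{remark}
Let $G=\mathrm{PGL}_2$ and $\xi=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. For $x=\left(\begin{smallmatrix}p&q\\1&-p\end{smallmatrix}\right)$ with $q\neq0$, the construction reads
$$s=\begin{pmatrix}0&p^2+q\\1&0\end{pmatrix},\qquad u=\begin{bmatrix}1&p\\0&1\end{bmatrix},\qquad c=\begin{bmatrix}0&q\\1&-p\end{bmatrix},\qquad c^{-1}u=\begin{bmatrix}p&p^2+q\\1&p\end{bmatrix},$$
where square brackets denote classes in $\mathrm{PGL}_2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AbeCrooks}
H.~Abe and P.~Crooks, \emph{Hessenberg varieties, Slodowy slices, and integrable systems}, Math. Z. \textbf{291} (2019), 1093--1132; arXiv:1807.07792.

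\bibitem{BeemNair}
C.~Beem and S.~Nair, \emph{Free field realisation of the chiral universal centraliser}, arXiv:2208.09343.

\bibitem{Crooks}
P.~Crooks, \emph{Kostant--Toda lattices and the universal centralizer}, arXiv:1904.02842.

\bibitem{FeherTsutsui}
L.~Feh\'er and I.~Tsutsui, \emph{Regularization of Toda lattices by Hamiltonian reduction}, J. Geom. Phys. \textbf{21} (1997), 97--135; arXiv:hep-th/9511118.

\bibitem{Humphreys}
J.~E.~Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem{Jin}
X.~Jin, \emph{Homological mirror symmetry for the universal centralizers}, arXiv:2206.09035.

\bibitem{KostantLie}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{KostantWhittaker}
B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

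\bibitem{KostantSolution}
B.~Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. \textbf{34} (1979), 195--338.

\bibitem{KostantFlag}
B.~Kostant, \emph{Flag manifold quantum cohomology, the Toda lattice, and the representation with highest weight $\rho$}, Selecta Math. (N.S.) \textbf{2} (1996), 43--91.

\bibitem{RSTS}
A.~G.~Reyman and M.~A.~Semenov-Tian-Shansky, \emph{Reduction of Hamiltonian systems, affine Lie algebras and Lax equations}, Invent. Math. \textbf{54} (1979), 81--100.

\bibitem{Teleman}
C.~Teleman, \emph{Gauge theory and mirror symmetry}, Proceedings of the International Congress of Mathematicians (Seoul, 2014); arXiv:1404.6305.

\end{thebibliography}

\end{document}
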